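# A short proof of the complete regularity of the innovations of sampled multivariate CARMA processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlemm and Stelzer showed that the linear innovations of an equidistantly sampled Lévy-driven multivariate CARMA process are exponentially completely regular ($\beta$-mixing). They assumed distinct eigenvalues and a continuity condition on the driving process. We give a short, self-contained proof of their theorem. An orthogonal projection shows that the innovations are a linear function of a first-order autoregression, and one contraction estimate shows that this autoregression is exponentially completely regular. A further short argument removes both assumptions.

*Keywords:* complete regularity; linear innovations; multivariate CARMA process; prediction error; sampling; state space model

## 1. Introduction

Continuous-time autoregressive moving average (CARMA) processes go back to Doob [4] in the Gaussian case and to Brockwell [1] in the Lévy-driven case. Their multivariate versions, the MCARMA processes, are due to Marquardt and Stelzer [10]. When such a process is observed on a grid, Gaussian likelihood methods work with its linear innovations, which are uncorrelated but in general dependent. The mixing of the underlying state process was studied by Masuda [11]. It does not pass automatically to the innovations, since each of them may depend on the whole past.

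The main theorem of Schlemm and Stelzer [15, Theorem 4.3] states that the innovations are exponentially completely regular under a continuity condition on the driving process. Their proof is the only one we know of. It splits the process into complex Ornstein–Uhlenbeck components, derives a vector ARMA equation with an invertible moving average part, and converts this into a real ARMA equation for the innovations. It then adapts the proof of Mokkadem's mixing theorem [12], which rests on the theory of irreducible Markov chains and a Foster–Lyapunov condition.

Our purpose is to prove the theorem without these tools. We work with the error made in predicting the *state* from past observations. This error is a first-order autoregression with i.i.d. noise, and its stability follows from its definition. Its mixing follows from one estimate, whose only analytic input is the continuity of translations in $L^1$. We use neither spectral factorization nor the Riccati equation, and no result of [15] or ergodic theorem for Markov chains enters the proof. In a separate step we show that the continuity condition and the distinctness of the eigenvalues can be dropped.

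Several of the ideas are borrowed. The recursion for the prediction error is that of the steady-state Kalman filter [9], [2, Section 12.2], which is applied to sampled MCARMA processes in [16] and [6]. Restricting a linear system to the subspace reached by the noise is standard, and $L^1$-estimates for shifted densities were used to prove mixing by Pham and Tran [13]. Contracting a seminorm on test functions is the method of Hairer and Mattingly [7]. The closest relatives of our estimate are the coupling bounds of Eberle and Majka [5] and Huang, Majka and Wang [8] for Markov chains, and of Wang [18] for Ornstein–Uhlenbeck processes. To remove the continuity condition we differentiate with respect to jump times. This technique comes from [3], and Simon [17] used it to characterize the absolute continuity of Ornstein–Uhlenbeck processes.

Sections 2 and 3 describe the driving process and the model. The results are stated in Section 4 and proved in Section 5.

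Throughout, $M_{m,n}(\mathbb R)$ is the space of real $m\times n$ matrices, $M_m(\mathbb R)=M_{m,m}(\mathbb R)$, and $\mathbb I_m$ is the identity matrix. We write $\|\cdot\|$ for the Euclidean norm and the induced operator norm. Each linear subspace of $\mathbb R^m$ carries its own Lebesgue measure, which on $\{0\}$ is the unit mass.

## 2. The driving Lévy process

Let $\mathbf L=(\mathbf L(t))_{t\in\mathbb R}$ be a two-sided $\mathbb R^m$-valued Lévy process. Thus $\mathbf L$ is càdlàg, vanishes at time zero, and has independent and stationary increments. We keep the moment condition of [15].

**Assumption L1.** $\mathbb E\mathbf L(1)=0$ and $\mathbb E\|\mathbf L(1)\|^2<\infty$.

Under this assumption the Lévy–Itô decomposition [14, Theorems 19.2 and 25.3] reads
$$
\mathbf L(t)=\mathbf L^{G}(t)+\int_0^t\!\int_{\mathbb R^m}x\,\tilde\mu(\mathrm du,\mathrm dx),\qquad t\ge0. \tag{2.1}
$$
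Here $\mathbf L^G$ is a centered, possibly degenerate Brownian motion, $\mu$ is an independent Poisson random measure with intensity $\mathrm du\,\nu(\mathrm dx)$, and $\tilde\mu$ is its compensated version. The Lévy measure $\nu$ satisfies $\int\|x\|^2\,\nu(\mathrm dx)<\infty$. We need (2.1) only for the extension in Theorem 4.4.

## 3. State space models and their sampled versions

Let $A\in M_N(\mathbb R)$, $B\in M_{N,m}(\mathbb R)$ and $C\in M_{d,N}(\mathbb R)$. The *state space model* $(A,B,C,\mathbf L)$ is the system
$$
\mathrm d\mathbf X(t)=A\mathbf X(t)\,\mathrm dt+B\,\mathrm d\mathbf L(t),\qquad \mathbf Y(t)=C\mathbf X(t).
$$
An MCARMA process is by definition the output $\mathbf Y$ of such a model with $A$ in block companion form.

**Assumption E1.** Every eigenvalue of $A$ has negative real part.

Under L1 and E1 we always take the causal stationary solution $\mathbf X(t)=\int_{-\infty}^t\mathrm e^{A(t-u)}B\,\mathrm d\mathbf L(u)$. Fix $h>0$ and put
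$$
\mathbf X_n=\mathbf X(nh),\qquad \mathbf Y^{(h)}_n=C\mathbf X_n,\qquad F=\mathrm e^{Ah},\qquad \mathbf Z_n=\int_{(n-1)h}^{nh}\mathrm e^{A(nh-u)}B\,\mathrm d\mathbf L(u).
$$
The vectors $\mathbf Z_n$ are i.i.d., centered and square-integrable. Splitting the integral for $\mathbf X(nh)$ at the grid points gives
$$
\mathbf X_n=F\mathbf X_{n-1}+\mathbf Z_n=\sum_{j\ge0}F^j\mathbf Z_{n-j}, \tag{3.1}
$$
with convergence in $L^2$.

## 4. Complete regularity of the linear innovations

The $\beta$-mixing coefficients of a strictly stationary sequence $(\xi_n)_{n\in\mathbb Z}$ are
$$
\beta(n)=\mathbb E\operatorname*{ess\,sup}_{D\in\sigma(\xi_i:\,i\ge n)}\bigl|\mathbb P(D\mid \xi_i,\ i\le0)-\mathbb P(D)\bigr|,\qquad n\ge1.
$$
The sequence is *exponentially completely regular* if $\beta(n)=O(\gamma^n)$ for some $\gamma\in(0,1)$. By the tower property, applying a fixed measurable function to each $\xi_n$ does not increase these coefficients.

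**Definition 4.1.** Let $\mathcal Y_n\subset L^2(\mathbb P)$ be the closed linear span of the coordinates of $\mathbf Y^{(h)}_j$, $j\le n$. Let $P_n$ be the orthogonal projection onto $\mathcal Y_n$, applied to vectors coordinatewise. The *linear innovations* of $\mathbf Y^{(h)}$ are
$$
\boldsymbol\varepsilon^{(h)}_n=\mathbf Y^{(h)}_n-P_{n-1}\mathbf Y^{(h)}_n,\qquad n\in\mathbb Z.
$$

The following representation takes the place of the ARMA equations in [15].

**Proposition 4.2.** *Assume L1 and E1, and let $\mathbf U_n=\mathbf X_n-P_{n-1}\mathbf X_n$. Then $\boldsymbol\varepsilon_n^{(h)}=C\mathbf U_n$, and there is a matrix $\Phi\in M_N(\mathbb R)$ such that*
$$
\mathbf U_n=\Phi\mathbf U_{n-1}+\mathbf Z_n=\sum_{j\ge0}\Phi^j\mathbf Z_{n-j},\qquad n\in\mathbb Z, \tag{4.1}
$$
*with convergence in $L^2$.*

The theorem of Schlemm and Stelzer involves one more assumption.

**Assumption E2.** The matrix $A$ has $N$ distinct eigenvalues $\lambda_1,\dots,\lambda_N$.

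Under E2, put
$$
\mathbf M_i=\int_0^h\mathrm e^{(h-u)\lambda_i}\,\mathrm d\mathbf L(u),\qquad i=1,\dots,N.
$$
Form the $\mathbb R^{mN}$-valued random vector $\mathscr M^{(h)}$ by stacking $\mathbf M_i$ for each real eigenvalue, and $\operatorname{Re}\mathbf M_i$ and $\operatorname{Im}\mathbf M_i$ for one eigenvalue from each non-real conjugate pair.

**Theorem 4.3** (Schlemm and Stelzer [15]). *Assume L1, E1 and E2. If the law of $\mathscr M^{(h)}$ has a non-trivial absolutely continuous component with respect to Lebesgue measure on $\mathbb R^{mN}$, then $\boldsymbol\varepsilon^{(h)}$ is exponentially completely regular.*

In [15, Section 4] the condition on $\mathscr M^{(h)}$ is verified for several classes of Lévy processes. The next theorem makes this verification unnecessary. It allows repeated eigenvalues, degenerate driving processes and arbitrary square-integrable jump distributions.

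**Theorem 4.4.** *Under L1 and E1 alone, $\boldsymbol\varepsilon^{(h)}$ is exponentially completely regular for every $h>0$.*

## 5. Proofs

### 5.1. Proofs of Proposition 4.2 and Theorem 4.3

**Proof of Proposition 4.2.** The identity $\boldsymbol\varepsilon^{(h)}_n=C\mathbf U_n$ follows from the linearity of $P_{n-1}$. Let $\mathcal Z_n$ be the closed linear span of the coordinates of $\mathbf Z_j$, $j\le n$. By (3.1), it contains $\mathcal Y_n$ and the coordinates of $\mathbf X_n$, and hence those of $\mathbf U_n$.

The space $\mathcal Y_n$ is the orthogonal sum of $\mathcal Y_{n-1}$ and the span of the coordinates of $\boldsymbol\varepsilon^{(h)}_n$. Therefore
$$
P_n\mathbf X_n=P_{n-1}\mathbf X_n+K\boldsymbol\varepsilon^{(h)}_n
$$
for some $K\in M_{N,d}(\mathbb R)$. By stationarity, any $K$ that works for $n=0$ works for all $n$. Since $P_n\mathbf Z_{n+1}=0$,
$$
\mathbf U_{n+1}=F(\mathbf X_n-P_n\mathbf X_n)+\mathbf Z_{n+1}=\Phi\mathbf U_n+\mathbf Z_{n+1},\qquad \Phi:=F(\mathbb I_N-KC).
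$$
Iteration gives
$$
\mathbf U_n=\Phi^k\mathbf U_{n-k}+\sum_{j=0}^{k-1}\Phi^j\mathbf Z_{n-j}.
$$
The coordinates of the first term lie in $\mathcal Z_{n-k}$, so they are orthogonal to those of $\mathbf Z_{n-k+1},\dots,\mathbf Z_n$. The sum is thus the projection of $\mathbf U_n$ onto the span of the latter coordinates. As $k\to\infty$, these spans increase to a dense subspace of $\mathcal Z_n$, so the sum converges to $\mathbf U_n$. ∎

Call a random vector *non-singular on* a linear subspace $V$ if it lies in $V$ almost surely and its law has a non-trivial absolutely continuous component with respect to Lebesgue measure on $V$. Products of absolutely continuous measures are absolutely continuous, and so are their images under linear surjections. This gives the following rule.

> **(R)** If $\xi_1,\dots,\xi_l$ are independent, $\xi_i$ is non-singular on $V_i$, and $G_i$ are linear maps into a common space, then $\sum_iG_i\xi_i$ is non-singular on $\sum_iG_iV_i$.

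**Lemma 5.1.** *If $\mathbf Z_1$ is non-singular on some subspace $W\subset\mathbb R^N$, then the process $\mathbf U$ in (4.1) is exponentially completely regular.*

**Proof.** *Step 1: the state space.* By the Cayley–Hamilton theorem, the subspace
$$
V=W+\Phi W+\dots+\Phi^{N-1}W
$$
is $\Phi$-invariant. By (4.1), $\mathbf U$ is a stationary Markov chain on $V$. Its transition operator $T$ acts on bounded Borel functions $f\colon V\to\mathbb R$ by
$$
T^kf(x)=\mathbb Ef(\Phi^kx+\mathbf S_k),\qquad \mathbf S_k=\sum_{j=0}^{k-1}\Phi^j\mathbf Z_{-j}.
$$
The covariance matrix $\Sigma$ of $\mathbf Z_1$ has range $W$, because no proper subspace of $W$ carries the law of $\mathbf Z_1$. Convergence in (4.1) forces $\mathbb E\|\Phi^k\mathbf Z_1\|^2\to0$, that is, $\Phi^k\Sigma^{1/2}\to0$. So $\Phi^k\to0$ on $W$, and therefore on $V$. Put $\delta_k=\|\Phi^k|_V\|$, so that $\delta_k\to0$.

*Step 2: the contraction.* Define
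$$
[f]=\sup\{|f(x)-f(y)|:\ x,y\in V,\ \|x-y\|\le1\}.
$$
Cutting a segment into pieces of length at most one shows that
$$
|f(x)-f(y)|\le(1+\|x-y\|)\,[f],\qquad x,y\in V. \tag{5.1}
$$
By (R), $\mathbf S_N$ is non-singular on $V$. Restricting its absolutely continuous component to a large ball, we can write its law as $q(z)\,\mathrm dz+\rho(\mathrm dz)$. Here $q\ge0$ vanishes for $\|z\|>R$ and has integral $p>0$, and $\rho$ is a non-negative measure of mass $1-p$. Since translations are continuous in $L^1(V)$, we can fix $k\ge N$ such that $\delta_k\le1$ and
$$
(R+2)\int_V|q(z-a)-q(z)|\,\mathrm dz\le \frac p2\qquad\text{for all }a\in V\text{ with }\|a\|\le\delta_k. \tag{5.2}
$$

Let $x,y\in V$ with $\|x-y\|\le1$, and put
$$
a=\Phi^k(x-y),\qquad g(z)=\mathbb Ef(z+\Phi^ky+\mathbf S_k-\mathbf S_N).
$$
Then $\|a\|\le\delta_k$ and $[g]\le[f]$. As $\mathbf S_k-\mathbf S_N$ is independent of $\mathbf S_N$,
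$$
\begin{aligned}
T^kf(x)-T^kf(y)&=\mathbb E\{g(\mathbf S_N+a)-g(\mathbf S_N)\}\\
&=\int_V\{g(z+a)-g(z)\}\,\rho(\mathrm dz)+\int_V\{g(z)-g(0)\}\{q(z-a)-q(z)\}\,\mathrm dz .
\end{aligned}
$$
We could subtract $g(0)$ because $q(\cdot-a)-q$ has integral zero. The first integral has modulus at most $(1-p)[f]$. The second integrand vanishes for $\|z\|>R+1$, so by (5.1) and (5.2) the second integral has modulus at most $p[f]/2$. Hence
$$
[T^kf]\le\theta\,[f],\qquad\theta:=1-p/2<1. \tag{5.3}
$$

*Step 3: the mixing coefficients.* Let $D\in\sigma(\mathbf U_i:i\ge n)$ and $j=\lfloor n/k\rfloor$. The function $f(x)=\mathbb P(D\mid\mathbf U_{jk}=x)$ takes values in $[0,1]$, so $[f]\le1$. By the Markov property,
$$
\mathbb P(D\mid \mathbf U_i,\ i\le0)=T^{jk}f(\mathbf U_0),\qquad \mathbb P(D)=\mathbb E\,T^{jk}f(\mathbf U_0).
$$
By (5.1) and (5.3), these two quantities differ by at most $\theta^j(1+\|\mathbf U_0\|+\mathbb E\|\mathbf U_0\|)$. This bound does not depend on $D$, and so
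$$
\beta(n)\le\bigl(1+2\,\mathbb E\|\mathbf U_0\|\bigr)\,\theta^{\lfloor n/k\rfloor}.\qquad ∎
$$

**Proof of Theorem 4.3.** By E2 the matrix $A$ is diagonalizable, so $\mathrm e^{At}B=\sum_i\mathrm e^{\lambda_it}B_i$ for some complex matrices $B_i$. Thus
$$
\mathbf Z_1=\operatorname{Re}\sum_{i=1}^N B_i\mathbf M_i.
$$
Conjugate eigenvalues give conjugate vectors $\mathbf M_i$, so the right-hand side equals $G\mathscr M^{(h)}$ for a real matrix $G$. By (R), $\mathbf Z_1$ is non-singular on the range of $G$. Lemma 5.1 shows that $\mathbf U$ is exponentially completely regular, and hence so is $\boldsymbol\varepsilon^{(h)}=C\mathbf U$. ∎

### 5.2. Proof of Theorem 4.4

By Proposition 4.2 and Lemma 5.1, it is enough to prove the following lemma.

**Lemma 5.2.** *Under L1 and E1, the vector $\mathbf Z_1$ is non-singular on some subspace of $\mathbb R^N$.*

**Proof.** Put $\kappa(u)=\mathrm e^{A(h-u)}B$. By (2.1), $\mathbf Z_1$ is the sum of a centered Gaussian vector and the independent vector
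$$
\mathbf Z^J=\int_0^h\!\int_{\mathbb R^m}\kappa(u)x\,\tilde\mu(\mathrm du,\mathrm dx).
$$
A centered Gaussian vector is non-singular on the range of its covariance matrix. By (R), it therefore suffices to show that $\mathbf Z^J$ is non-singular on
$$
W=\operatorname{span}\{\kappa(u)x:\ 0<u<h,\ x\in\operatorname{supp}\nu\}.
$$
For $w\perp W$ we have
$$
\mathbb E\langle w,\mathbf Z^J\rangle^2=\int_0^h\!\int_{\mathbb R^m}\langle w,\kappa(u)x\rangle^2\,\nu(\mathrm dx)\,\mathrm du=0.
$$
So $\mathbf Z^J\in W$ almost surely, which settles the case $W=\{0\}$.

Otherwise, choose a basis $\kappa(u_1)x_1,\dots,\kappa(u_s)x_s$ of $W$ with $u_i\in(0,h)$ and $x_i\in\operatorname{supp}\nu$. Fix $0<\eta<\min_i\|x_i\|$ and put $E=\{x:\|x\|>\eta\}$, so that $0<\nu(E)<\infty$. The vector
$$
\mathbf Z'=\int_0^h\!\int_E\kappa(u)x\,\mu(\mathrm du,\mathrm dx)
$$
lies in $W$ and is independent of $\mathbf Z^J-\mathbf Z'$. Convolution with a probability measure on $W$ preserves absolute continuity, so we need only show that $\mathbf Z'$ is non-singular on $W$.

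With positive probability, $\mu$ has exactly $s$ points in $(0,h)\times E$. Given this event, $\mathbf Z'$ has the law of
$$
\psi(\tau,J)=\sum_{i=1}^s\kappa(\tau_i)J_i,
$$
where the $\tau_i$ are uniform on $(0,h)$, the $J_i$ have law $\nu(\cdot\cap E)/\nu(E)$, and all are independent. Let $O$ be the set of $(t,y)\in(0,h)^s\times(\operatorname{supp}\nu)^s$ for which the vectors $\kappa(t_i)y_i$ are linearly independent. This set is relatively open. It contains $(u_1,\dots,u_s,x_1,\dots,x_s)$, which belongs to the support of the law of $(\tau,J)$. Hence $\mathbb P((\tau,J)\in O)>0$.

For fixed $y\in(\operatorname{supp}\nu)^s$, the smooth map $\psi(\cdot,y)\colon(0,h)^s\to W$ has partial derivatives $-A\kappa(t_i)y_i$. By E1 the matrix $A$ is invertible, so these are linearly independent on the open set $O_y=\{t:(t,y)\in O\}$. Since $\dim W=s$, the map is a local diffeomorphism on $O_y$. The preimage in $O_y$ of a Lebesgue null set of $W$ is therefore a null set. By Fubini's theorem, the non-zero measure
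$$
\mathbb P\bigl((\tau,J)\in O,\ \psi(\tau,J)\in\cdot\,\bigr)
$$
is absolutely continuous on $W$. The law of $\mathbf Z'$ dominates a positive multiple of this measure, so $\mathbf Z'$ is non-singular on $W$. ∎

## References

[1] Brockwell, P.J. (2001). Lévy-driven CARMA processes. *Ann. Inst. Statist. Math.* **53** 113–124.

[2] Brockwell, P.J. and Davis, R.A. (1991). *Time Series: Theory and Methods*, 2nd ed. New York: Springer.

[3] Davydov, Yu.A., Lifshits, M.A. and Smorodina, N.V. (1998). *Local Properties of Distributions of Stochastic Functionals*. Providence, RI: Amer. Math. Soc.

[4] Doob, J.L. (1944). The elementary Gaussian processes. *Ann. Math. Statist.* **15** 229–282.

[5] Eberle, A. and Majka, M.B. (2019). Quantitative contraction rates for Markov chains on general state spaces. *Electron. J. Probab.* **24**.

[6] Fasen-Hartmann, V. and Scholz, M. (2016). Cointegrated continuous-time linear state space and MCARMA models. arXiv:1611.07876.

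[7] Hairer, M. and Mattingly, J.C. (2008). Yet another look at Harris' ergodic theorem for Markov chains. arXiv:0810.2777.

[8] Huang, L.-J., Majka, M.B. and Wang, J. (2021). Strict Kantorovich contractions for Markov chains and Euler schemes with general noise. arXiv:2109.00694.

[9] Kalman, R.E. (1960). A new approach to linear filtering and prediction problems. *J. Basic Eng.* **82** 35–45.

[10] Marquardt, T. and Stelzer, R. (2007). Multivariate CARMA processes. *Stochastic Process. Appl.* **117** 96–120.

[11] Masuda, H. (2004). On multidimensional Ornstein–Uhlenbeck processes driven by a general Lévy process. *Bernoulli* **10** 97–120.

[12] Mokkadem, A. (1988). Mixing properties of ARMA processes. *Stochastic Process. Appl.* **29** 309–315.

[13] Pham, T.D. and Tran, L.T. (1985). Some mixing properties of time series models. *Stochastic Process. Appl.* **19** 297–303.

[14] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge: Cambridge Univ. Press.

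[15] Schlemm, E. and Stelzer, R. (2012). Multivariate CARMA processes, continuous-time state space models and complete regularity of the innovations of the sampled processes. *Bernoulli* **18** 46–63. arXiv:1203.0131.

[16] Schlemm, E. and Stelzer, R. (2012). Quasi maximum likelihood estimation for strongly mixing state space models and multivariate Lévy-driven CARMA processes. *Electron. J. Stat.* **6** 2185–2234. arXiv:1210.7447.

[17] Simon, T. (2011). On the absolute continuity of multidimensional Ornstein–Uhlenbeck processes. *Probab. Theory Related Fields* **151** 173–190. arXiv:0908.3736.

[18] Wang, J. (2012). On the exponential ergodicity of Lévy-driven Ornstein–Uhlenbeck processes. *J. Appl. Probab.* **49** 990–1004. arXiv:1205.4510.
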